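# Ponderomotive Effects of Ultralight Dark Matter at Any Mass and Velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ultralight dark matter shifts the cyclotron and spin precession frequencies of a lepton at second order in its coupling. The existing classical calculation assumes a slow particle with $g_e=2$, and a field that oscillates much faster than the orbit. I remove these assumptions. Away from resonances, one formula gives the shift of the anomaly frequency for dark photons, dilatons, and axions of any mass, velocity, and polarization, at any lepton energy and $g$-factor. I evaluate it in closed form for slow dark matter, and extend the results to Penning traps and storage rings. The formula also corrects the earlier results within their own regime: the dark photon's effect on $g_e-2$ doubles, and the axion-fermion coupling gives a shift that had been argued to vanish. Independent calculations with the Dirac equation confirm both corrections.

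**Contents**

I. Introduction
II. General Formalism
III. Dark Photon
IV. Dilaton
V. Axion
VI. Discussion

*Conventions and Notation*

We set $\hbar=c=1$ and use rationalized electromagnetic units. The lepton has mass $m_e$, charge $q<0$, speed $v$, Lorentz factor $\gamma$, and anomaly $G=(g_e-2)/2$. We call it the electron, though the results also apply to muons. The static field is $B\hat{\mathbf z}$ with $B>0$. In terms of $\Omega=|q|B/m_e$, the cyclotron, anomaly, and spin frequencies are $\omega_c=\Omega/\gamma$, $\omega_a=G\Omega$, and $\omega_s=\omega_c+\omega_a$.

The dark matter has mass $m$, density $\rho$, and rms speed $v_{\rm DM}$, and $\lambda=\rho/(m^2m_e^2)$. Angle brackets are long-time averages, $\Delta$ marks a first-order oscillation, and $\delta$ marks a second-order shift.

## I. Introduction

Refs. [1–3] used thermal field theory to argue that ultralight dark matter shifts $g_e-2$ by an amount proportional to $\lambda$. Zhou [4] then identified these shifts as classical ponderomotive effects, and pointed out that their $1/m^2$ growth cannot be extrapolated to low mass. For an unpolarized dark photon with kinetic mixing $\epsilon$, that work found

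$$
\frac{\delta\omega_c}{\omega_c}\simeq-\frac56q^2\epsilon^2\lambda,\qquad \frac{\delta\omega_s}{\omega_s}\simeq-\frac12q^2\epsilon^2\lambda, \tag{1}
$$

along with results for dilatons and axions. All of them assume $m\gg\Omega$, $v\ll1$, and $G=0$. The relativistic case, which is needed for storage rings, was left as an open problem.

I will solve the problem without these three assumptions. The calculation is manageable because the unperturbed anomaly frequency is stationary under every small change of a planar orbit. Its second-order shift therefore depends only on the orbit's *linear* response. This leads to the general formula (11), derived in Sec. II.

In Sec. III we apply it to the dark photon. For an unpolarized field with $v_{\rm DM}\to0$, we find

$$
\frac{\delta\omega_a}{\Omega}=\frac{q^2\epsilon^2\lambda}{3}\left[\frac{2m^2\left((1+G)m^2-G\Omega^2\right)}{(\gamma^2m^2-\Omega^2)^2}-\frac{G}{2\gamma^2}-\frac{G^3v^2m^2}{2(m^2-\omega_a^2)}\right]. \tag{2}
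$$

In the regime of Ref. [4] we recover the cyclotron shift in (1), but the spin shift is

$$
\frac{\delta\omega_s}{\omega_s}\simeq-\frac16q^2\epsilon^2\lambda. \tag{3}
$$

The shift of the measured difference $\omega_s-\omega_c$ is thus twice that implied by (1). We also include the confining fields of a Penning trap and a storage ring, which determine the behavior as $m\to0$.

In Sec. IV we treat a dilaton with Yukawa coupling $g_s$. At any $m$ and $\gamma$, its leading effect is $\delta\omega_a/\omega_a\simeq g_s^2\lambda$. For a slow electron this cancels in the measured ratio, and an isotropic velocity distribution leaves

$$
\delta\!\left(\frac{\omega_a}{\omega_c}\right)\simeq\frac23(g_e-1)\,g_s^2\lambda v_{\rm DM}^2\,\frac{m^4}{(m^2-\Omega^2)^2}. \tag{4}
$$

In Sec. V we show that the axion's derivative coupling $g_d$ shifts the precession by itself, with limits

$$
\left.\frac{\delta\omega_a}{\omega_a}\right|_{v_{\rm DM}\to0}=-\frac{g_d^2\lambda v^2}{2}\frac{m^2}{m^2-\omega_a^2},\qquad
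\left.\frac{\delta\omega_s}{\omega_s}\right|_{v\to0}\simeq-\frac{g_d^2\lambda v_{\rm DM}^2}{3}\frac{m^2}{m^2-\omega_s^2}. \tag{5}
$$

For each candidate we check the $G=0$ result against the Dirac equation. Sec. VI compares with the literature and evaluates the shifts in current experiments.

## II. General Formalism

We treat the electron as a classical particle with spin. We neglect radiation reaction and the back-reaction of the spin on the orbit, which is of higher order in $\hbar$.

### A. Review: Spin in the Comoving Frame

Let $\mathbf e_1=(\cos\theta,\sin\theta,0)$ point along the transverse momentum, and let $\mathbf e_3=\hat{\mathbf z}$ and $\mathbf e_2=\mathbf e_3\times\mathbf e_1$. Subscripts $1,2,3$ on laboratory vectors refer to this basis. We write the four-velocity as

$$
U=(\cosh\xi\cosh\eta,\ \sinh\xi\,\mathbf e_1+\cosh\xi\sinh\eta\,\mathbf e_3), \tag{6}
$$

so that $v_z=\tanh\eta$. As rest frame axes we take $s_1=\partial_\xi U$, $s_2=(0,\mathbf e_2)$, and $s_3=(\sinh\eta,\cosh\eta\,\mathbf e_3)$. These obey $s_3\cdot ds_2=0$ and

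$$
\begin{aligned}
dU&=s_1\,d\xi+\sinh\xi\,s_2\,d\theta+\cosh\xi\,s_3\,d\eta,\\
ds_1&=U\,d\xi+\cosh\xi\,s_2\,d\theta+\sinh\xi\,s_3\,d\eta.
\end{aligned} \tag{7}
$$

Let $\alpha_i$ be the components of the proper acceleration. By (7), our axes rotate relative to Fermi–Walker transported axes with proper angular velocity $(0,-\alpha_3\tanh\xi,\alpha_2\coth\xi)$. If rest frame torques turn the spin with angular velocity $\boldsymbol\Gamma$, its components along the $s_i$ therefore obey

$$
\frac{d\mathbf S}{dt}=\mathbf W\times\mathbf S,\qquad \mathbf W=\frac1\gamma\left(\Gamma_1,\ \Gamma_2+\alpha_3\tanh\xi,\ \Gamma_3-\alpha_2\coth\xi\right). \tag{8}
$$

The axes follow the momentum, so the mean rotation rate of $\mathbf S$ is the anomaly frequency.

For electromagnetic fields, $\boldsymbol\alpha=q\mathbf E_{\rm rest}/m_e$ and $\boldsymbol\Gamma=-(1+G)q\mathbf B_{\rm rest}/m_e$, and (8) is the Bargmann–Michel–Telegdi (BMT) equation [5]. The static field contributes $\alpha_2=\Omega\sinh\xi$ and $\Gamma_3=(1+G)\Omega\cosh\xi$. Hence

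$$
\mathbf W=\omega_a\sqrt{1-v_z^2}\ \mathbf e_3+\mathbf w+\mathbf w^{(2)}+\cdots, \tag{9}
$$

where $\mathbf w$ and $\mathbf w^{(2)}$ are linear and quadratic in the dark matter field, at fixed position $\mathbf x$ and kinetic momentum $\mathbf p$.

### B. Second-Order Shifts

The orbit obeys $\dot{\mathbf p}=q\mathbf v\times\mathbf B+\mathbf F$, where $\mathbf F$ is the dark matter force. For all of our couplings, the motion is Hamiltonian and preserves the volume $d^3x\,d^3p$. Modes with independent phases contribute additively at second order, so it suffices to consider one wave, with frequency $\omega$ and wavevector $(k_\perp,0,k_z)$.

Define $u=p_\perp/m_e$ and $\zeta=k_\perp u/\Omega$. On an unperturbed helix we have $\theta=\omega_ct$ and $\mathbf k\cdot\mathbf x=\zeta\sin\theta+k_zv_zt$, up to constants. Any quantity $Q=\hat Q(\mathbf p)e^{i(\mathbf k\cdot\mathbf x-\omega t)}+\text{c.c.}$ then has the expansion

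$$
Q=\sum_nQ_ne^{-i\nu_nt}+\text{c.c.},\qquad \nu_n=\omega-k_zv_z-n\omega_c. \tag{10}
$$

Since $e^{i\zeta\sin\theta}=\sum_nJ_n(\zeta)e^{in\theta}$, one obtains $Q_n$ from $\hat Q$ by replacing $1\to J_n$, $\cos\theta\to nJ_n/\zeta$, and $\sin\theta\to-iJ_n'$.

We assume throughout that the drive is nonresonant. This means that none of $\nu_n$, $\nu_n+\nu_{n'}$, or $\nu_n-\nu_{n'}$ with $n\ne n'$ coincides with $0$ or $\pm\omega_a$. For an unperturbed orbit with $p_z=0$, the result is

$$
\boxed{\ \delta\omega_a=\langle w_3^{(2)}\rangle+\sum_n\left[\frac{1}{p_\perp}\frac{\partial(p_\perp C_{1n})}{\partial p_\perp}+\frac{\partial C_{3n}}{\partial p_z}-\frac{\omega_a|F_{3n}|^2}{\gamma^2m_e^2\nu_n^2}+\sum_\pm\frac{|w_{1n}\pm iw_{2n}|^2}{2(\omega_a\pm\nu_n)}\right]_{p_z=0}\ } \tag{11}
$$

where $C_{jn}=2\,{\rm Re}(iF_{jn}w_{3n}^*)/\nu_n$.

To derive this, consider the spin first. The component $W_3$ generates rotations about the unperturbed axis, so at this order it contributes only through its mean. A transverse component $w_1+iw_2=ce^{i\nu t}$ is static in a frame rotating at frequency $\nu$. There the precession rate has magnitude $\sqrt{(\omega_a-\nu)^2+|c|^2}$, which gives the Bloch–Siegert shift [6]

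$$
\delta_{\rm BS}=\frac{|c|^2}{2(\omega_a-\nu)}. \tag{12}
$$

Cross terms between different frequencies average to zero, so summing (12) over harmonics gives the last term of (11). The transverse second-order terms in $\mathbf W$ are nonresonant and enter only at higher order.

Next we average $W_3$ along the perturbed orbit. Let $\Delta=(\Delta\mathbf x,\Delta\mathbf p)$ be the first-order displacement, and let $\partial$ be the phase space gradient. Expanding (9) gives

$$
\delta\omega_a=\langle w_3^{(2)}\rangle+\langle\Delta\cdot\partial w_3\rangle-\frac{\omega_a}{2}\langle\Delta v_z^2\rangle+\sum\delta_{\rm BS}. \tag{13}
$$

The second-order displacement is absent because it multiplies the gradient of $\sqrt{1-v_z^2}$, which vanishes at $v_z=0$.

Finally, regard $\Delta$ as a vector field on phase space, with the wave switched on slowly. The perturbed and unperturbed flows both preserve volume, so $\partial\cdot\Delta=0$, and therefore $\Delta\cdot\partial w_3=\partial\cdot(w_3\Delta)$. Off resonance, the time average of this quantity equals its average over $\theta$ and the wave's phase. This removes the derivatives in $\mathbf x$ and $\theta$, leaving

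$$
\langle\Delta\cdot\partial w_3\rangle=\frac1{p_\perp}\frac{\partial}{\partial p_\perp}\Big(p_\perp\langle w_3\,\Delta p_\perp\rangle\Big)+\frac{\partial}{\partial p_z}\langle w_3\,\Delta p_z\rangle. \tag{14}
$$

The static magnetic force points along $\mathbf e_2$, so $\dot p_\perp=F_1$ and $\dot p_z=F_3$. The harmonics of $\Delta p_\perp$ and $\Delta p_z$ are thus $iF_{1n}/\nu_n$ and $iF_{3n}/\nu_n$. Inserting them in (13) and (14), with $\Delta v_z=\Delta p_z/\gamma m_e$, gives (11).

The cyclotron shift does not involve spin, and follows from the standard ponderomotive Hamiltonian of plasma physics [7]. Let $I=p_\perp^2/(2m_e\Omega)$ be the cyclotron action. Let $H_n$ be the harmonics of the first-order Hamiltonian, and $H^{(2)}$ the second-order Hamiltonian. At fixed adiabatic invariants, the quasienergy and cyclotron frequency shift by

$$
\delta E=\langle H^{(2)}\rangle+\sum_n\left(n\frac{\partial}{\partial I}+k_z\frac{\partial}{\partial p_z}\right)\frac{|H_n|^2}{\nu_n},\qquad \delta\omega_c=\frac{\partial\,\delta E}{\partial I}=\frac{\omega_c}{m_e}\frac{\partial\,\delta E}{\partial\gamma}. \tag{15}
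$$

## III. Dark Photon

Define $\mathbf f=q\epsilon\mathbf E'/m_e$ and $\mathbf b=q\epsilon\mathbf B'/m_e$, so that $\mathbf F=m_e(\mathbf f+\mathbf v\times\mathbf b)$. As in Ref. [4], we neglect shielding. We find the rest frame fields by boosting along $\mathbf e_3$ with rapidity $\eta$, and then along $\mathbf e_1$ with rapidity $\xi$. Equation (8) gives

$$
\begin{gathered}
w_1=-\frac{1+G}{\gamma}b_1,\qquad w_2=-Gvf_3-\left(G+\frac1{\gamma^2}\right)b_2,\\
w_3=-Gb_3-h(u)\,(f_2+v_zb_1),\qquad h(u)=\frac{1-Gu^2}{u\sqrt{1+u^2}}.
\end{gathered} \tag{16}
$$

Here $w_1$ and $w_2$ are evaluated at $v_z=0$, $w_3$ is kept to first order in $v_z$, and $\mathbf w^{(2)}=0$. This specifies (11) for any wave.

### A. Uniform Field Effects

Now take $\mathbf k=0$, so that $\mathbf b=0$. Let $P_+$, $P_-$, and $P_z$ be the fractions of $\rho$ carried by the polarization rotating with the electron, the one rotating against it, and the one along $\hat{\mathbf z}$. We abbreviate

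$$
\Lambda=q^2\epsilon^2\lambda,\qquad r_\pm=\frac{m}{m\mp\omega_c}.
$$

A circular component has $f_x+if_y=f_0e^{i\omega t}$, with $\omega=\pm m$ and $f_0^2=m^2\Lambda P_\pm$. Along the orbit, $f_1+if_2=f_0e^{i\nu t}$ with $\nu=\omega-\omega_c$. Then $\Delta u=f_2/\nu$ and $w_3=-hf_2$, so (14) gives

$$
\delta\omega_a=-\frac{f_0^2}{2\gamma}\frac{\partial}{\partial\gamma}\left(\frac{1+G-G\gamma^2}{\gamma\omega-\Omega}\right)=\frac{f_0^2}{2\gamma}\,\frac{\omega(1+G+G\gamma^2)-2G\gamma\Omega}{(\gamma\omega-\Omega)^2}. \tag{17}
$$

The axial component has $\langle\Delta v_z^2\rangle=\Lambda P_z/\gamma^2$ and $\langle w_2^2\rangle=G^2v^2m^2\Lambda P_z$. By (12), the latter contributes $\omega_a\langle w_2^2\rangle/[2(\omega_a^2-m^2)]$. Cross terms between polarizations average to zero, so

$$
\delta\omega_a=\Lambda\sum_\pm P_\pm r_\pm^2\,\frac{\pm m(1+G+G\gamma^2)-2G\gamma\Omega}{2\gamma^3}-\frac{\Lambda P_z\omega_a}{2}\left(\frac1{\gamma^2}+\frac{G^2v^2m^2}{m^2-\omega_a^2}\right). \tag{18}
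$$

Setting each fraction to $1/3$ gives (2). If $P_+\neq P_-$, the leading shift at high mass is instead independent of $B$, and larger by a factor of order $m/\omega_c$.

For the orbit, let $\boldsymbol{\mathcal A}=q\epsilon\mathbf A'$. The first-order Hamiltonian is $-\mathbf v\cdot\boldsymbol{\mathcal A}$, and $H^{(2)}=(\mathcal A^2-(\mathbf v\cdot\boldsymbol{\mathcal A})^2)/(2\gamma m_e)$. Equation (15) then yields

$$
\delta E=\frac{m_e\Lambda}{2\gamma}\left[P_z+\sum_\pm P_\pm\left(r_\pm-\frac{v^2r_\pm^2}{2}\right)\right], \tag{19}
$$

$$
\frac{\delta\omega_c}{\omega_c}=-\frac{\Lambda}{2\gamma^2}\left[P_z+\sum_\pm P_\pm r_\pm^2\left(2-\frac{v^2}{2}-v^2r_\pm\right)\right]. \tag{20}
$$

For an unpolarized field with $m\gg\Omega$ and $G=0$, these results reduce to

$$
\frac{\delta\omega_c}{\omega_c}=-\frac{(5-3v^2)\Lambda}{6\gamma^2},\qquad \frac{\delta\omega_a}{\Omega}=\frac{2\Lambda}{3\gamma^4}.
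$$

Adding them at $v=0$ gives (3).

As a check, (17) tends to $\delta\omega_a/\omega_a=-f_0^2/\Omega^2$ as $\omega\to0$. This is required by Lorentz invariance. Static crossed fields produce a drift of speed $f_0/\Omega$. The weaker magnetic field in the drift frame and time dilation each supply half of the shift.

### B. Penning Traps

We next consider a slow electron in an ideal trap [8], using laboratory coordinates so that the calculation is independent of Sec. II. The axial frequency is $\omega_z$. The radial frequencies obey $\omega_++\omega_-=\Omega$ and $\omega_+\omega_-=\omega_z^2/2$. The linear equations of motion give a driven velocity $\mathbf V$, whose three polarization components have mean squares

$$
V_\pm^2=\frac{\Lambda P_\pm m^4}{(m\mp\omega_+)^2(m\mp\omega_-)^2},\qquad V_z^2=\frac{\Lambda P_zm^4}{(m^2-\omega_z^2)^2}. \tag{21}
$$

We write $V_\perp^2=V_+^2+V_-^2$. To second order in velocity, the BMT precession rate about $\hat{\mathbf z}$ is

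$$
\Omega\left(1+G-\frac{v^2}{2}-\frac{Gv_z^2}{2}\right)+\left(G+\frac12\right)(\mathbf v\times\mathbf f_{\rm tot})_z.
$$

Here $\mathbf f_{\rm tot}=\dot{\mathbf v}-\Omega\,\hat{\mathbf z}\times\mathbf v$ includes the trap's electric field. The transverse precession rates are already of second order, so they do not contribute. Averaging gives

$$
\delta\omega_s=-\omega_s\left(V_\perp^2+\frac{V_z^2}{2}\right)+\frac{g_e-1}{2}\langle\mathbf V\times\dot{\mathbf V}\rangle_z,\qquad \langle\mathbf V\times\dot{\mathbf V}\rangle_z=m(V_+^2-V_-^2). \tag{22}
$$

Small oscillations about the driven motion have the mass tensor $\partial p_i/\partial v_j=m_e[(1+V^2/2)\delta_{ij}+V_iV_j]$. At leading order, only its time-averaged, axisymmetric part shifts the mode frequencies. The effective masses are therefore

$$
\frac{m_\perp}{m_e}=1+V_\perp^2+\frac{V_z^2}{2},\qquad \frac{m_z}{m_e}=1+\frac{V_\perp^2}{2}+\frac{3V_z^2}{2}. \tag{23}
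$$

Experiments extract $g_e/2$ as $\omega_s/(\omega_++\omega_z^2/2\omega_+)$ [9]. With the masses (23), this denominator equals $|q|B/m_\perp+\omega_-(m_\perp/m_z-1)$. The first term of (22) cancels in the ratio, leaving

$$
\delta\!\left(\frac{g_e}{2}\right)=(g_e-1)\frac{m}{2\Omega}\left(V_+^2-V_-^2\right)+\frac{g_e}{2}\frac{\omega_-}{\Omega}\left(V_z^2-\frac{V_\perp^2}{2}\right). \tag{24}
$$

For $\omega_z\to0$, this agrees with (18) and (20) at $v=0$, for every $G$, mass, and polarization.

We can now see why (3) differs from (1). Ref. [4] sets $\langle\mathbf V\times\mathbf f\rangle=0$, because a free particle's velocity is out of phase with the force. However, the magnetic field adds an in-phase part to $\mathbf V$, of relative size $\Omega/m$. Since $f\sim mV$, the product is of order $\Omega V^2$ and survives as $m/\Omega\to\infty$.

Explicitly, for $\omega_z=0$ and $m\gg\Omega$, an unpolarized field has $V_\pm^2\simeq(\Lambda/3)(1\pm2\Omega/m)$. Then

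$$
\frac12\langle\mathbf V\times\mathbf f\rangle_z=\frac12\sum_\pm(\pm m-\Omega)V_\pm^2\simeq\frac{\Lambda\Omega}{3},
$$

which changes the coefficient $-1/2$ to $-1/6$.

### C. Storage Rings

Consider a ring with continuous electrostatic focusing and field index $n_Q$. We take the reference orbit to have the magic momentum $Gu^2=1$, as at Fermilab [10]. For outward and vertical displacements $x$ and $z$, the total electric forces are

$$
f_2^{\rm tot}=f_2-n_Q\gamma\omega_c^2x,\qquad f_3^{\rm tot}=f_3-n_Q\gamma\omega_c^2z.
$$

The linearized motion obeys the driven betatron equations,

$$
\Delta\dot u=f_1,\qquad \gamma(\ddot x+\omega_c^2x)=\omega_c\Delta u-f_2^{\rm tot},\qquad \gamma\ddot z=f_3^{\rm tot}. \tag{25}
$$

Linear response again suffices, because both factors in $w_3=-h(u)f_2^{\rm tot}$ vanish on the unperturbed orbit. Since $h'=-2G/\gamma$ there, the mean of $w_3$ is $(2G/\gamma)\langle\Delta u\,f_2^{\rm tot}\rangle$.

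For a circular component, let $y=\nu/\omega_c$. Solving (25) gives $\Delta u=f_2/\nu$ and $f_2^{\rm tot}=yR(y)f_2$, where

$$
R(y)=\frac{y-y^3-n_Q}{y^2(1-n_Q-y^2)}.
$$

For the axial component, $\langle\dot z^2\rangle=\langle f_3^2\rangle m^2/[\gamma^2(m^2-n_Q\omega_c^2)^2]$ and $w_2=-Gu\ddot z$. Collecting the terms of (13), and using $m^2\Lambda/\Omega^2=\epsilon^2\rho/B^2$, we find

$$
\frac{\delta\omega_a}{\omega_a}=\frac{\epsilon^2\rho}{B^2}\left[\sum_\pm P_\pm R\!\left(\pm\frac{m}{\omega_c}-1\right)-\frac{P_z\,m^2\omega_c^2}{2(m^2-n_Q\omega_c^2)^2}\left(1+\frac{Gm^2}{m^2-\omega_a^2}\right)\right]. \tag{26}
$$

For $n_Q=0$, this agrees with (18). For $m\gg\omega_a$, the axial term equals $-\langle\dot z^2\rangle/2v^2$, which is the known pitch correction [11].

### D. Alternative Derivations

For $G=0$, we can compute the shifts directly from the Landau levels. At $p_z=0$, the Dirac Hamiltonian splits into two blocks, labeled by $\mu=\pm m_e$. In a circularly polarized field they are

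$$
H_\mu=\begin{pmatrix}\mu&\sqrt{2m_e\Omega}\,\hat c\\ \sqrt{2m_e\Omega}\,\hat c^\dagger&-\mu\end{pmatrix}-\mathcal A\left(\sigma_+e^{-i\omega t}+\sigma_-e^{i\omega t}\right), \tag{27}
$$

where $\hat c$ is the cyclotron lowering operator and $\mathcal A^2=m_e^2\Lambda P_\pm$.

The unperturbed level $N\geq1$ has $E^2=m_e^2+p^2$, with $p^2=2Nm_e\Omega$. Its two components contain $N-1$ and $N$ quanta, with probabilities $(E+\mu)/2E$ and $(E-\mu)/2E$. The blocks $\mu=\pm m_e$ correspond to $S_3=\pm1/2$, so their splitting is the anomaly frequency.

Let $\mathcal G(z)=(z+H)/(z^2-H^2)$ be the unperturbed resolvent, which includes the negative energy states. The second-order quasienergy shift is

$$
\delta E_\mu=\mathcal A^2\,\big\langle N\big|\,\sigma_-\mathcal G(E+\omega)\sigma_++\sigma_+\mathcal G(E-\omega)\sigma_-\,\big|N\big\rangle.
$$

The operators $\sigma_\pm$ produce states with $H^2=E^2\pm2m_e\Omega$, in which $H$ has expectation value $\pm\mu$. Therefore, with $\nu=\omega-m_e\Omega/E$,

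$$
\delta E_\mu=\frac{\mathcal A^2}{2E}\left[\frac{(E-\mu)(E+\mu+\omega)}{\omega^2+2E\nu}+\frac{(E+\mu)(E-\mu-\omega)}{\omega^2-2E\nu}\right]=\frac{\mathcal A^2}{E}\,\frac{2E^2\omega\nu-p^2\omega^2+\mu\omega^3}{4E^2\nu^2-\omega^4}. \tag{28}
$$

The $\omega^4$ in the denominator is a quantum recoil correction. Without it, the part of (28) even in $\mu$ is precisely the circular term of (19). The odd part gives

$$
\delta\omega_a=\frac{\mathcal A^2}{m_e^2}\frac{\omega^3}{2\gamma^3\nu^2}, \tag{29}
$$

which is (17) at $G=0$, for every frequency and electron energy.

A second check comes from a slow electron in isotropic, unpolarized light with $\omega\gg\Omega$. The wave's magnetic field $\mathbf b=-\nabla\times\mathbf V$ adds two terms to $\delta\omega_s/\omega_s$. The Bloch–Siegert shift gives $-\langle b_\perp^2\rangle/2\omega^2$. The deflection $-\Omega\,\hat{\mathbf z}\times\mathbf V/\omega^2$ samples the gradient of $b_z$, giving $-\langle b_z^2\rangle/\omega^2$. Their sum is $-2\langle V^2\rangle/3$.

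For light, the cyclotron shift is just that of the invariant mass shift, $\delta\omega_c/\omega_c=-\langle V^2\rangle/2$. Blackbody radiation at temperature $T$ has $\langle V^2\rangle=q^2T^2/6m_e^2$, so

$$
\frac{\delta\omega_a}{\Omega}=\left(-\frac16-\frac23+\frac12\right)\langle V^2\rangle=-\frac{q^2T^2}{18m_e^2}. \tag{30}
$$

This is the value obtained from the thermal self-energy of the lowest Landau level [12]. The coefficient in (1) would give twice this value.

## IV. Dilaton

A dilaton changes the electron mass to $m_e(1+\chi)$, where $\chi=g_s\phi/m_e$ and $\langle\chi^2\rangle\simeq g_s^2\lambda$. We take $G$ to be independent of $\phi$, as it is for the mass-independent QED contributions.

### A. Ponderomotive Effects

The dilaton replaces $\Omega$ by $\Omega/(1+\chi)$, and adds a proper acceleration $\alpha_i=-s_i^\mu\partial_\mu\ln(1+\chi)$. Parity forbids a rest frame torque linear in $\nabla\chi$, so the gradient acts on the spin only through Thomas precession. This is half the gradient torque quoted in Sec. III C of Ref. [4]; the Dirac calculation below confirms the value used here.

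Using $p_\perp=m_e(1+\chi)\sinh\xi$ in (8), we obtain

$$
\mathbf F=-\frac{m_e\nabla\chi}{\gamma},\qquad \mathbf w=\left(0,\ -\frac{v\,\partial_z\chi}{\gamma},\ -\omega_a\chi+\frac{\partial_2\chi}{u}\right),\qquad w_3^{(2)}=\omega_a\chi^2. \tag{31}
$$

With $u_z=p_z/m_e$, the general formula (11) becomes

$$
\frac{\delta\omega_a}{\langle\chi^2\rangle}=\omega_a-\sum_n\left(\frac{n\Omega}{u}\frac{\partial}{\partial u}+k_z\frac{\partial}{\partial u_z}\right)\frac{\omega_aJ_n^2+k_\perp J_nJ_n'/u}{\gamma\nu_n}-\frac{\omega_ak_z^2}{2\gamma^2}\sum_nJ_n^2\left(\frac{1}{\gamma^2\nu_n^2}+\frac{v^2}{\nu_n^2-\omega_a^2}\right). \tag{32}
$$

To order $k^2$, we need only $J_0\simeq1$ and $J_{\pm1}\simeq\pm\zeta/2$. Since $\gamma\nu_n=\gamma\omega-k_zu_z-n\Omega$, this gives

$$
\frac{\delta\omega_a}{\langle\chi^2\rangle}\simeq\omega_a+k_\perp^2\,\frac{\Omega\omega^2-\omega_a(\omega^2-\Omega^2)}{(\gamma^2\omega^2-\Omega^2)^2}-\frac{\omega_ak_z^2}{2\gamma^2}\left(\frac{3-v^2}{\omega^2}+\frac{v^2}{\omega^2-\omega_a^2}\right). \tag{33}
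$$

The leading term is independent of $\omega$ and $\gamma$. It also holds in a focused ring, since a uniform dilaton changes neither $|\mathbf p|$ nor the orbit's radius.

For the orbit, the first-order Hamiltonian is $m_e\chi/\gamma$, and $H^{(2)}=m_e\chi^2v^2/2\gamma$. To order $k^2$, (15) gives

$$
\frac{\delta E}{m_e\langle\chi^2\rangle}\simeq\frac{v^2}{2\gamma}+\frac{k_z^2}{2\gamma^3\omega^2}+\frac{k_\perp^2}{4u}\frac{\partial}{\partial u}\left(\frac{u^2}{\gamma(\gamma^2\omega^2-\Omega^2)}\right). \tag{34}
$$

For a slow electron, it follows that

$$
\frac{\delta\omega_c}{\Omega\langle\chi^2\rangle}\simeq1-\frac{3k_z^2}{2\omega^2}-\frac{k_\perp^2}{\omega^2-\Omega^2}-\frac{2k_\perp^2\omega^2}{(\omega^2-\Omega^2)^2}. \tag{35}
$$

In the ratio $\omega_a/\omega_c$, the first three terms cancel against the terms of (33) proportional to $\omega_a$. What remains is

$$
\delta\!\left(\frac{\omega_a}{\omega_c}\right)\simeq(g_e-1)\langle\chi^2\rangle\frac{k_\perp^2\omega^2}{(\omega^2-\Omega^2)^2}. \tag{36}
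$$

Averaging over directions, $k_\perp^2\to2m^2v_{\rm DM}^2/3$, gives (4).

Equation (34) also explains a discrepancy noted in Ref. [4]. At rest and at high frequency, $\delta E=m_e\langle\chi^2\rangle k^2/2\omega^2$. This is the mass shift $\frac12m_eg_s^2\lambda v_{\rm DM}^2$ of Ref. [2].

Ref. [4] computed the mean energy instead. The mean energy and the quasienergy are related by $\langle H\rangle=E-\omega\,\partial E/\partial\omega$, at fixed $\mathbf k$ and amplitude. This follows from the Hellmann–Feynman theorem for $H-i\omega\,\partial_\varphi$, where $\varphi=\omega t$. Because $\delta E\propto\omega^{-2}$, the mean energy shifts by $3\,\delta E$, which is the coefficient $3/2$ of Ref. [4]. Both values are correct, and it is the quasienergy that governs the slow motion.

### B. Alternative Derivation

For $G=0$, the lowest Landau level has half a quantum of cyclotron motion and spin down. Its shift must therefore be $\delta E_0=\delta E|_{v=0}-\delta\omega_a/2$, through first order in $\hbar$.

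At $p_z=0$, this state is a pure upper spinor in the Dirac representation. The perturbation $g_s\phi\gamma^0$ maps it to upper spinors with $N$ quanta and $H^2=m_e^2+k_z^2+2Nm_e\Omega$. These have Poisson weights $\Pi_N=e^{-\bar N}\bar N^N/N!$, where $\bar N=k_\perp^2/(2m_e\Omega)$. In each of them, $H$ has expectation value $m_e$.

Defining $\varepsilon_N=N\Omega+(k_z^2-\omega^2)/2m_e$, the resolvent used above gives

$$
\delta E_0=\frac{g_s^2\langle\phi^2\rangle}{2}\sum_{N,\pm}\Pi_N\frac{2m_e\pm\omega}{2m_e(\pm\omega-\varepsilon_N)}=g_s^2\langle\phi^2\rangle\sum_N\Pi_N\frac{N\Omega+k_z^2/2m_e}{\omega^2-\varepsilon_N^2}. \tag{37}
$$

At order $k^2$, only $N=0$ and $N=1$ contribute. Keeping the first correction in $1/m_e$, we find

$$
\delta E_0\simeq\frac{m_e\langle\chi^2\rangle}{2}\left(\frac{k_z^2}{\omega^2}+\frac{k_\perp^2}{\omega^2-\Omega^2}\right)-\frac{\langle\chi^2\rangle}{2}\frac{\Omega\,k_\perp^2\omega^2}{(\omega^2-\Omega^2)^2}. \tag{38}
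$$

The first term is (34) at rest, and the second is $-\delta\omega_a/2$ from (33).

## V. Axion

We normalize the couplings as in Ref. [4],

$$
\mathcal L\supset\frac{g_d}{2m_e}(\partial_\mu a)\bar\Psi\gamma^\mu\gamma^5\Psi-\frac{\bar g_\gamma}{4m_e}aF\tilde F,
$$

with $\langle a^2\rangle/m_e^2\simeq\lambda$.

### A. The Derivative Coupling

At our order in $\hbar$, this coupling exerts no force. It gives the rest frame torque $\Gamma_i=-(g_d/m_e)s_i^\mu\partial_\mu a$ [4, 13]. Keeping the same orders in $v_z$ as in (16), we have

$$
\mathbf w=-\frac{g_d}{m_e}\left(v\dot a+\partial_1a,\ \frac{\partial_2a}{\gamma},\ \frac{\partial_za+v_z\dot a}{\gamma}\right). \tag{39}
$$

Thus $\delta\omega_c=0$, and only the last term of (11) survives:

$$
\delta\omega_a=\frac{g_d^2\langle a^2\rangle}{4m_e^2}\sum_{n,\pm}\frac{1}{\omega_a\pm\nu_n}\left[\left(v\omega-\frac{n\omega_c}{v}\right)J_n\pm\frac{k_\perp}{\gamma}J_n'\right]^2. \tag{40}
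$$

Since the orbit is undisturbed, this also holds on the reference orbit of a focused ring.

For $\mathbf k=0$, only $n=0$ contributes, and we obtain the first result in (5). For $v\to0$, we use $\omega_c/v=k_\perp/\zeta$ and $nJ_n/\zeta\mp J_n'=J_{n\pm1}$. Only $n=\mp1$ then contributes, giving

$$
\frac{\delta\omega_s}{\omega_s}=-\frac{g_d^2\langle a^2\rangle}{2m_e^2}\frac{k_\perp^2}{\omega^2-\omega_s^2}. \tag{41}
$$

Its isotropic average is the second result in (5).

Ref. [4] argued that this shift vanishes, by passing to the frame that rotates with the spin. In that frame, however, $\nabla_\perp a$ has two counterrotating parts with unequal frequencies $\omega\mp\omega_s$. Their shifts (12) fail to cancel at relative order $\omega_s/\omega$, which leaves (41).

### B. Alternative Derivation

A chiral rotation turns the derivative coupling into the perturbation $ig_da\gamma^0\gamma^5-\gamma^0g_d^2a^2/2m_e$ [4]. The first term maps the lowest Landau level to lower spinors, in which $H$ has expectation value $-m_e$. The numerator $2m_e\pm\omega$ in (37) is therefore replaced by $\pm\omega$. Including the contact term gives

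$$
\delta E_0=\frac{g_d^2\langle a^2\rangle}{2m_e}\sum_N\Pi_N\frac{\varepsilon_N^2}{\omega^2-\varepsilon_N^2}\simeq\frac{g_d^2\langle a^2\rangle}{4m_e^2}\frac{\Omega\,k_\perp^2}{\omega^2-\Omega^2}, \tag{42}
$$

at leading order in $1/m_e$. This equals $-\delta\omega_a/2$, confirming both the size and the sign of (41).

### C. The Photon Coupling

When the magnet is much larger than $1/m$, the spatially averaged axion-induced electric field is $-\bar g_\gamma a\mathbf B/m_e$. Following Ref. [4], we keep only this average and set $\mathbf k=0$. Unlike the preceding results, this approximation does not extend to arbitrarily low mass.

The field gives $f_3=\Omega\bar g_\gamma a/m_e$, and hence $\Delta v_z=-\omega_c\bar g_\gamma\dot a/(m_em^2)$. Adding (16) and (39), we have

$$
w_1+iw_2=-\frac{v}{m_e}\left(g_d\dot a+i\bar g_\gamma\omega_aa\right),\qquad w_3=-\frac{g_d\,v_z\dot a}{\gamma m_e}.
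$$

The last three terms of (13) then give, in order,

$$
\frac{\delta\omega_a}{\lambda}=\frac{g_d\bar g_\gamma\Omega}{\gamma^2}-\frac{\bar g_\gamma^2\omega_a\omega_c^2}{2m^2}-\frac{v^2\omega_a}{2}\,\frac{m^2(g_d^2+2g_d\bar g_\gamma)+\bar g_\gamma^2\omega_a^2}{m^2-\omega_a^2}. \tag{43}
$$

For $m\gg\omega_a$, the mixed term is $\delta\omega_a=g_d\bar g_\gamma\lambda\Omega\,(1-Gu^2)/\gamma^2$. It reproduces Ref. [4] at rest, and vanishes at the magic momentum.

## VI. Discussion

### A. Comparison to Prior Work

In the regime of Ref. [4], we reproduce its dark photon mass and cyclotron shifts, its uniform dilaton shifts, and its mixed axion term. Our spin shifts differ for the dark photon and for the axion's derivative coupling. In both cases, a term of order $m$ cancels between the two senses of rotation, and its correction of relative order $\Omega/m$ must be kept.

Our results also differ from the field theory calculations. Ref. [4] reports that its dark photon $\delta\omega_s$ differs from that of Ref. [1] by a factor of two, so (3) agrees with neither. At high mass, Ref. [2] gives $\delta\omega_a/\Omega=+g_d^2\lambda v_{\rm DM}^2/3$ and $-g_s^2\lambda v_{\rm DM}^2/6$, where we find coefficients $-1/3$ and $+2/3$. I have not located the origin of these differences within those calculations. However, (28), (37), and (42) are level shifts, which need no choice of background-dependent spinors, and all three agree with the classical results.

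Several ingredients of our method are known. The spinless formula (15) is due to the plasma physics literature [7]. High-frequency effective Hamiltonians with spin were derived for weakly bound electrons in light by Avan et al. [14], and for Dirac particles in vacuum laser fields by Ruiz, Ellison, and Dodin [15]. Janish and Ramani [16] studied dark matter in muon rings using the rotating rest frame. They found the quadratic shift due to a quasistatic transverse torque, which is the $m\ll\omega_a$ limit of the first result in (5). The contribution here is the formula (11), which includes the orbit's response at any frequency, and its evaluation for massive fields.

### B. Experimental Implications

The results determine where each effect stops growing as $m$ decreases. For an unpolarized dark photon in a trap with $\omega_z\ll\Omega$ and $G\ll1$, (24) becomes

$$
\delta\!\left(\frac{g_e}{2}\right)\simeq\frac{\epsilon^2\rho}{B^2}\left[\frac23\frac{m^2\Omega^2}{(m^2-\Omega^2)^2}+\frac16\frac{m^2\omega_z^2}{(m^2-\omega_z^2)^2}\right], \tag{44}
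$$

away from the resonances and up to terms of order $\omega_z^2/\Omega^2$ in the brackets. Besides the expected feature at $m\sim\Omega$, there is one of comparable size at $m\sim\omega_z$, about three decades lower in mass. For $\rho=0.4\ {\rm GeV/cm^3}$ and $B=5.3$ T, the prefactor is $3\times10^{-12}\,\epsilon^2$. The experimental uncertainty is $1.3\times10^{-13}$ [9].

In a storage ring, (26) tends to the constant $2\epsilon^2\rho/3B^2$ as $m\to0$, for an unpolarized field. At $B=1.45$ T this is about $3\times10^{-11}\,\epsilon^2$, far below the fractional precision of $1.3\times10^{-7}$ reached at Fermilab [10].

The relativistic axion shift has no $v_{\rm DM}$ suppression, and it grows until $m\sim\omega_a\approx10^{-9}$ eV. It then saturates at $\delta\omega_a/\omega_a\approx1.5\times10^{-4}\,g_d^2$. This is below the vacuum loop contribution, which is of order $g_d^2/(16\pi^2G)$. Thus, off resonance, the Fermilab ring has no useful ponderomotive sensitivity to kinetic mixing or to the derivative coupling, at any mass.

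The uniform dilaton is the exception. Its shift $\delta\omega_a/\omega_a=g_s^2\lambda$ keeps growing at low mass, provided that $\chi\ll1$ and the data span many oscillations. It accompanies a much larger first-order modulation of $\omega_a$, which can be sought directly [16].

We have not treated the resonances themselves, where absorption and the dark matter linewidth matter. The poles of (21), (26), (32), and (40) identify the masses at which such a treatment is needed.

## References

[1] J. L. Evans, "Effect of Ultralight Dark Matter on $g-2$ of the Electron," arXiv:2302.08746.

[2] A. Arza and J. L. Evans, "Electron $g-2$ corrections from axion dark matter," arXiv:2308.05375.

[3] "Effective two-loop background contributions to $g_e-2$," arXiv:2410.10715.

[4] K. Zhou, "Ponderomotive Effects of Ultralight Dark Matter," arXiv:2502.01725.

[5] V. Bargmann, L. Michel, and V. L. Telegdi, Phys. Rev. Lett. **2**, 435 (1959).

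[6] F. Bloch and A. Siegert, Phys. Rev. **57**, 522 (1940); N. F. Ramsey, Phys. Rev. **100**, 1191 (1955).

[7] J. R. Cary and A. N. Kaufman, Phys. Fluids **24**, 1238 (1981); C. Grebogi and R. G. Littlejohn, Phys. Fluids **27**, 1996 (1984).

[8] L. S. Brown and G. Gabrielse, Rev. Mod. Phys. **58**, 233 (1986).

[9] X. Fan, T. G. Myers, B. A. D. Sukra, and G. Gabrielse, Phys. Rev. Lett. **130**, 071801 (2023), arXiv:2209.13084.

[10] Muon $g-2$ Collaboration, "Final Report on the Measurement of the Positive Muon Anomalous Magnetic Moment at Fermilab to 127 ppb," arXiv:2606.17323.

[11] F. J. M. Farley, Phys. Lett. B **42**, 66 (1972).

[12] P. Elmfors, D. Persson, and B.-S. Skagerstam, "Thermal Fermionic Dispersion Relations in a Magnetic Field," arXiv:hep-ph/9509418; see also "Electron Thermal Self-Energy in a Magnetic Field," arXiv:hep-ph/9511247, Sec. 5.

[13] A. J. Silenko, Eur. Phys. J. C **82**, 856 (2022).

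[14] P. Avan, C. Cohen-Tannoudji, J. Dupont-Roc, and C. Fabre, J. Physique **37**, 993 (1976).

[15] D. E. Ruiz, C. L. Ellison, and I. Y. Dodin, Phys. Rev. A **92**, 062124 (2015), arXiv:1510.01268.

[16] R. Janish and H. Ramani, Phys. Rev. D **102**, 115018 (2020), arXiv:2006.10069.
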